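# Local isometries of separable C\*-algebras are surjective

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the isometry group of every separable C\*-algebra is algebraically reflexive: a linear map that agrees at each point with some surjective linear isometry is itself a surjective isometry. The theorem holds in a stronger nonlinear form, which answers a question of Mori. It also holds for self-adjoint parts, and hence for real $C(K)$ with $K$ any compact metric space. Consequently, every local \*-automorphism of a separable C\*-algebra is a Jordan \*-automorphism. We also prove algebraic reflexivity for every separable uniform algebra.

## 1. Introduction

A group $G$ of operators on a Banach space $X$ is *algebraically reflexive* if it contains every bounded linear map $T$ such that $Tx\in Gx$ for all $x\in X$. Questions of this kind go back to Kadison's work on local derivations and to Larson's question on local automorphisms. For derivations of C\*-algebras the problem was settled by Johnson [J].

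Cabello Sánchez and Molnár end the arXiv version of [CM] by asking whether separable commutative C\*-algebras have algebraically reflexive isometry groups. They hope for positive results for "some classes of separable C\*-algebras". We prove the result for all of them.

### Previous results

- Algebraic reflexivity of the isometry group was known for particular C\*-algebras. These include the compact operators on $\ell_2$ and complex $C(K)$ with $K$ first countable [MZ], the suspension of $B(\ell_2)$ [MG], and the Brown–Douglas–Fillmore extensions [Mol].
- The commutative theory was developed further in [JR, C]. Over the complex field one can use the Gleason–Kahane–Żelazko theorem, and we claim no novelty for complex-linear maps on $C_0(L)$. That theorem fails over the reals. To our knowledge, the real case was known only under extra topological hypotheses.
- Oi [O] and Mori [Mor] proved surjectivity of nonlinear 2-local isometries of complex $C(K)$, for $K$ first countable. Mori proved that such maps are affine on every unital C\*-algebra. He asked whether they are surjective on every unital separable one [Mor, Question 4.7].
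- Tian and Xu [TX] recently proved two results for all separable C\*-algebras. Every 2-local automorphism is an automorphism, and every *multiplicative* local \*-automorphism is a \*-automorphism. These results do not cover local isometries, or local \*-automorphisms that are only assumed linear.
- Among uniform algebras, the known cases include algebras $A(K)$ under conditions on the compact set $K$; see [CM] and the account in [LPWW].

### New results

**Theorem A.** *Let $A$ be a separable C\*-algebra, not necessarily unital. Let $X$ be $A$ or its self-adjoint part $A_{sa}$, and let $G$ be the group of surjective real-linear isometries of $X$. Suppose that a map $\Delta:X\to X$ satisfies*

$$\Delta(0)=0,\qquad \Delta x-\Delta y\in G(x-y)\quad(x,y\in X).\tag{1}$$

*Then $\Delta\in G$.*

**Corollary.** *Let $A$ be a separable C\*-algebra.*

1. *The groups of complex-linear and of real-linear surjective isometries of $A$ are algebraically reflexive.*
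2. *The isometry group of $A_{sa}$ is algebraically reflexive. In particular, this holds for $C_0(L,\mathbb R)$ whenever $L$ is locally compact, Hausdorff and second countable.*
3. *A map on $A$ or $A_{sa}$ that agrees at each pair of points with some surjective isometry, not necessarily linear, is a surjective affine isometry.*
4. *A linear map on $A$ that agrees at each point with a \*-automorphism, or just with a Jordan \*-automorphism, is a Jordan \*-automorphism.*

Part 3 answers Mori's question. Part 4 removes the multiplicativity assumption from [TX, Theorem D], with a change in the conclusion that is unavoidable (see §8).

**Theorem B.** *For every separable uniform algebra, the group of surjective complex-linear isometries and the automorphism group are algebraically reflexive.*

### Method

In §§3–4 we attach to $\Delta$ a linear map $\theta$ on the span of the extreme functionals, with $(\theta t)\circ\Delta=t$. There are then two main steps.

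In §5, a Baire category argument applied to the witnessing isometries shows that the range of $\theta$ separates points. In §6, we encode a whole sequence of pure states in a single element. The witness at that element shows that $\theta$ is weak\* uniformly continuous on pure states. A theorem of Brown then gives surjectivity.

Counting the zeros of a well-chosen element is an idea from [MZ]. Peak elements, simple eigenbases and generic perturbations inside ideals are also used, for automorphisms, in [TX].

## 2. Preliminaries

Fix $A\ne0$, $X$ and $G$ as in Theorem A, and regard $X$ as a real Banach space. Call a map satisfying (1) *admissible*. Admissible maps preserve distances. If $\Delta$ is admissible and $\alpha,\beta\in G$, then $\alpha\Delta\beta$ is admissible. Write $\{a,b,c\}=\frac12(ab^*c+cb^*a)$.

Choose one irreducible representation $(\pi,H_\pi)$ from each class in the spectrum $\hat A$. Each $H_\pi$ is separable. Put

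$$H=\bigoplus_\pi H_\pi,\qquad M=\prod_\pi B(H_\pi).$$

The von Neumann algebra $M$ is a direct summand of $A^{**}$. Except when we explicitly work in $A^{**}$, we identify $A$ with its faithful image in $M$. Put $\tilde A=A+\mathbb C1\subset M$.

Let $F$ be the space of finite-rank operators in $M$ if $X=A$, and of the self-adjoint ones if $X=A_{sa}$. Let $F_\pi=F\cap B(H_\pi)$. The pairing

$$\langle t,x\rangle=\operatorname{Re}\operatorname{Tr}(t^*x)$$

embeds $F$, with the trace norm, isometrically in $X^*$. It is also a real inner product on $F$.

An *atom* is a rank-one partial isometry $e=\eta\xi^*\in F$. Here $\xi,\eta$ are unit vectors in one $H_\pi$, and $e\xi=\eta$. The atoms are exactly the extreme points of the unit ball of $X^*$. The set $P$ of rank-one projections in $M$ is the set of pure states.

Atoms $e,g$ are *orthogonal* if $e^*g=eg^*=0$. By singular value decomposition, every element of $F$ is a nonnegative combination of orthogonal atoms.

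For $\lambda\ge0$, we say that $x$ *has singular value $\lambda$ at* $e=\eta\xi^*$ if

$$x\xi=\lambda\eta,\qquad x^*\eta=\lambda\xi.$$

If $x\ge0$ and $\lambda>0$, this forces $\eta=\xi$.

We use the following two theorems.

**Kadison's transitivity theorem** [D, 2.8.3]. *If $q\in M$ is a finite-rank projection and $m\in M$ is self-adjoint, there is $y\in A_{sa}$ with $yq=mq$. The unitaries of $\tilde A$ act transitively on the unit sphere of each $H_\pi$.*

We may take $\|y\|\le\|m\|$, and $y\ge0$ if $m\ge0$. To see this, interpolate the compression of $m$ to $qH+mqH$ and truncate by functional calculus. For arbitrary $m\in M$, taking real and imaginary parts gives $y\in A$ with $yq=mq$ and $y^*q=m^*q$.

**Brown's theorem** [B]. *If $s\in M$, viewed as a function on $P\cup\{0\}\subset A^*$, is weak\* uniformly continuous, then $s\in A$.*

This strengthens a theorem of Shultz, which also assumed uniform continuity of $s^*s$ and $ss^*$.

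A nonzero element of $X$ is *smooth* if it has exactly one norming functional. A positive contraction $y\in A$ *peaks at* $e=\xi\xi^*\in P$ if its fixed vectors in $H$ are exactly $\mathbb C\xi$. Then $e$ is the only atom norming $y$. By Krein–Milman, it is the only functional norming $y$. In particular it is the only state with value $1$ at $y$, so $1_{\{1\}}(y)=e$ in $A^{**}$.

**Lemma 1.**

(a) *For each finite-rank projection $p\in M$, some $h\in A_+$ has kernel exactly $pH$ in $H$.*

(b) *For each $e\in P$, some element peaks at $e$. Every atom is the norming functional of a smooth unit vector of $X$.*

(c) *A trace-norm continuous real-linear map $F\to F$ that sends atoms to atoms maps each $F_\pi$ into a single $F_{\pi'}$. Each $\alpha\in G$ induces a bijection $\pi\mapsto\alpha\pi$ of $\hat A$ with $\alpha^*F_{\alpha\pi}=F_\pi$.*

*Proof.* (a) Take $h=\sum_{n\ge1}2^{-n}x_n^*x_n$, where $(x_n)$ is dense in the unit ball of $\{x\in A:xp=0\}$. By transitivity, the common kernel of the $x_n$ is $pH$.

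(b) Let $e=\xi\xi^*$. Take positive contractions $h,k\in A$ with $\ker h=\mathbb C\xi$ and $k\xi=\xi$. Then $y=k^{1/2}(1-h)k^{1/2}$ peaks at $e$. For an atom $\eta\xi^*$, take a unitary $u\in\tilde A$ with $u\xi=\eta$, choosing $u=\pm1$ if $X=A_{sa}$. The only atom norming $uy$ is $\eta\xi^*$, so $uy$ is smooth.

(c) Up to sign, any two atoms in $F_\pi$ are joined by a norm-continuous path of atoms. Atoms in different summands are at distance $2$. This proves the first assertion. Apply it to $\alpha^*$ and its inverse, which permute the atoms. ∎

## 3. The action on extreme functionals

Let $\Delta$ be admissible. The first lemma uses an argument of Figiel [F].

**Lemma 2.** *For each atom $e$ there is a unique atom $e'$ with $\langle e',\Delta x\rangle=\langle e,x\rangle$ for all $x\in X$.*

*Proof.* Let $z$ be a smooth unit vector normed by $e$. Then $\Delta z\in Gz$ is smooth. Its norming functional $e'$ is an atom, and is the only possible choice.

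For $r\ge1$, let $\psi$ norm $\Delta(rz)-\Delta(-rz)$. The function $s\mapsto\psi(\Delta(sz))$ is 1-Lipschitz, vanishes at $0$, and increases by $2r$ on $[-r,r]$. It therefore equals $s$ there, and $\psi=e'$. Thus $\langle e',\Delta(\pm rz)\rangle=\pm r$, which gives

$$r-\|rz-x\|\le\langle e',\Delta x\rangle\le\|rz+x\|-r.$$

Since $z$ is smooth, both bounds tend to $\langle e,x\rangle$ as $r\to\infty$. ∎

**Lemma 3.** *If $x\in X$ has singular value $\lambda$ at $e$, then $\Delta x$ has singular value $\lambda$ at $e'$.*

*Proof.* Fix $r>\|x\|$. In $A^{**}$ we have $x-\lambda e=(1-ee^*)x(1-e^*e)$, so $\|x+re\|=r+\lambda$.

Let $\delta>0$. By Goldstine's theorem, $e\in X^{**}$ lies in the weak\* closure of the convex set

$$C=\{y\in X:\|y\|\le1,\ \langle e,y\rangle>1-\delta\}.$$

Some $y\in C$ satisfies $\|x+ry\|<r+\lambda+\delta$. Otherwise, Hahn–Banach would give a norm-one functional that is at least $r+\lambda+\delta$ on $x+rC$, and hence at $x+re$.

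Put $z_1=\Delta x-\Delta(-ry)$ and $z_2=-\Delta(-ry)$, and let $\mu_1=r+\lambda$, $\mu_2=r$. For $j=1,2$,

$$\|z_j\|\le\mu_j+\delta,\qquad \langle e',z_j\rangle\ge\mu_j-r\delta.$$

Write $e'=\eta'\xi'^*$. Both $\|z_j\xi'-\mu_j\eta'\|^2$ and $\|z_j^*\eta'-\mu_j\xi'\|^2$ are at most

$$(\mu_j+\delta)^2-2\mu_j(\mu_j-r\delta)+\mu_j^2=O(\delta).$$

Since $\Delta x=z_1-z_2$, letting $\delta\to0$ proves the lemma. ∎

**Proposition 4.** *The map $e\mapsto e'$ extends to a real-linear map $\theta:F\to F$ satisfying*

$$\langle\theta t,\Delta x\rangle=\langle t,x\rangle\qquad(t\in F,\ x\in X).\tag{2}$$

*Moreover:*

(a) *$\theta$ preserves orthogonality of atoms, the trace norm and the inner product.*

(b) *$\theta F_\pi\subset F_{\pi'}$ for some $\pi'$. For each nonzero finite-rank projection $p\in B(H_\pi)$ there are finite-rank projections $l_p,r_p\in B(H_{\pi'})$, equal if $X=A_{sa}$, with $\theta(pFp)=l_pFr_p$.*

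(c) *$\theta\{a,b,c\}=\{\theta a,\theta b,\theta c\}$ for self-adjoint $a,b,c\in F$.*

*Proof.* For $x\in X$ put $x^\perp=lFr$, where $l,r\in M$ project onto $\ker x^*$ and $\ker x$. This is the span of the atoms at which $x$ has singular value $0$. Let $\alpha\in G$. Lemma 3, applied to $\alpha$ and $\alpha^{-1}$, shows that $(\alpha^{-1})^*$ maps $x^\perp$ onto $(\alpha x)^\perp$. Therefore

$$\dim(\Delta x)^\perp=\dim x^\perp.$$

Let $p\in M$ be a finite-rank projection. Choose $h$ by Lemma 1(a), so that $h^\perp=pFp$. Consider the linear map $R:\psi\mapsto\psi\circ\Delta$ from $(\Delta h)^\perp$ into the space of all real functions on $X$.

By Lemmas 2 and 3, the image of $R$ contains every atom of $pFp$, and hence all of $pFp$. The domain of $R$ has the same finite dimension as $pFp$. So $R$ is a bijection onto $pFp$, and its inverse extends $e\mapsto e'$. As $p$ varies these inverses are compatible, since atoms span. They define $\theta$, and $\theta(pFp)=(\Delta h)^\perp$.

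(a) If $e,g$ are orthogonal atoms, transitivity gives $x\in X$ with singular value $1$ at $e$ and $0$ at $g$. Then $\Delta x$ has singular value $1$ at $e'$ and $0$ at $g'$. This forces $e'$ and $g'$ to be orthogonal. Hence $\theta$ preserves singular value decompositions, which proves (a).

(b) Use Lemma 1(c) and the equality $\theta(pFp)=(\Delta h)^\perp$.

(c) Choose a finite-rank projection $p$ with $a,b,c\in pFp$. Put $v=\theta p$ and $J(t)=v^*\theta t$. A self-adjoint $t\in pFp$ has the form $\sum\lambda_ke_k$, with orthogonal $e_k\in P$ summing to $p$. Then $v=\sum e_k'$ and $J(t)=\sum\lambda_ke_k'^*e_k'$. Consequently

$$J(t)=J(t)^*=v^*vJ(t),\qquad J(t^2)=J(t)^2,\qquad\theta t=vJ(t).$$

Thus $J$ is a Jordan homomorphism on the self-adjoint part of $pFp$. It preserves $abc+cba$, and (c) follows. ∎

By uniqueness in Lemma 2, replacing $\Delta$ by $\alpha^{-1}\Delta$, where $\alpha\in G$, replaces $\theta$ by $\alpha^*\theta$.

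## 4. One irreducible representation at a time

We need a Weyl–von Neumann construction inside $A$.

**Lemma 5.** *Let $e_0\in P\cap F_\pi$. There is $h\in A_+$ with kernel $e_0H$ in $H$ such that $H_\pi$ has an orthonormal basis of eigenvectors of $h$ with distinct eigenvalues.*

*Proof.* Let $(\zeta_n)_{n\ge1}$ be dense in $H_\pi$. Start with $p_0=e_0$ and $h_0\in A_+$ with kernel $e_0H$.

Suppose that the finite-rank projection $p=p_{n-1}\in B(H_\pi)$ commutes with $a=h_{n-1}$, and that $a$ has simple spectrum on $pH$. Put $\delta=2^{-n}$. Split $(1-p)\zeta_n$ into pieces, using the spectral projections of $a$ for finitely many disjoint intervals of length $\delta$. Let $q$ be the sum of $p$ and the projection onto the span of these pieces. Then $\zeta_n\in qH$, and

$$c=(1-q)aq+qa(1-q)$$

satisfies $\|c\|\le\delta$ and $cp=0$.

Choose $d$ with $0\le d\le\delta(q-p)$ such that $qaq+\delta(q-p)+d$ has simple spectrum on $qH$. The operator $m=\delta(1-p)-c+d$ is positive, with $\|m\|\le3\delta$ and $mp=0$. Take $y\in A_+$ with $yq=mq$ and $\|y\|\le3\delta$. Set $h_n=a+y$ and $p_n=q$. Then

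$$h_nq=qaq+\delta(q-p)+d,\qquad h_np=ap,$$

so the induction continues.

The norm limit $h=\lim h_n$ satisfies $h\ge h_0$ and $hp_n=h_np_n$ for all $n$. Since the $p_n$ increase to the identity of $H_\pi$, it has the required properties. ∎

**Proposition 6.** *The space $\theta F_\pi$ is trace-norm dense in $F_{\pi'}$. For $t\in F$ and $a,b,c\in A_{sa}$,*

$$\langle\theta t,\{\Delta a,\Delta b,\Delta c\}\rangle=\langle\theta t,\Delta\{a,b,c\}\rangle.\tag{3}$$

*Proof.* Take $h$ as in Lemma 5, and let $e_0,e_1,\dots$ be its eigenprojections in $H_\pi$. By Lemma 1(c), the density assertion is unaffected when $\Delta$ is replaced by $\alpha^{-1}\Delta$. To prove it we may therefore assume $\Delta h=h$.

By Lemma 3, $\theta e_0\in h^\perp=e_0Fe_0$. Hence $\pi'=\pi$, and $\theta e_0$ is a nonzero scalar multiple of $e_0$. For $n\ge1$, the element $h$ has the same positive singular value at $e_n$ and at $\theta e_n\in F_\pi$. Its eigenvalues in $H_\pi$ are simple, so $\theta e_n=e_n$.

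For $p=e_0+\dots+e_n$ we obtain $l_p,r_p\ge p$, and so $pFp\subset\theta F_\pi$. This proves density.

Return to the original $\Delta$, and let $p$ run through the nonzero finite-rank projections on $H_\pi$. The nets $l_p$ and $r_p$ are increasing. By density they converge strongly to the identity of $H_{\pi'}$. For $t\in pFp$ and $x\in X$,

$$\langle\theta t,l_p\Delta(x)r_p\rangle=\langle t,pxp\rangle=\langle\theta t,\theta(pxp)\rangle.$$

Both $l_p\Delta(x)r_p$ and $\theta(pxp)$ belong to $\theta(pFp)$, so they are equal. Thus the bounded net $\theta(pxp)$ converges strong\* to $\pi'(\Delta x)$.

For $t\in F_\pi$, Proposition 4 gives

$$\langle\theta t,\{\theta(pap),\theta(pbp),\theta(pcp)\}\rangle=\langle t,\{pap,pbp,pcp\}\rangle.$$

Taking the limit and using (2) proves (3). ∎

## 5. A category argument

We must show that the representations $\pi'$ form a faithful family. We state the main lemma abstractly, because it also proves Theorem B.

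Let $Y$ be a separable Banach space and $\Gamma$ a group of surjective linear isometries of $Y$. Suppose we are given a topological space $Z$ and seminorms $\|\cdot\|_\omega$ on $Y$, for $\omega\in Z$. For $W\subset Z$ write $\|y\|_W=\sup_{\omega\in W}\|y\|_\omega$, with $\|y\|_\emptyset=0$. Assume:

- **(Z1)** $\|y\|=\|y\|_Z$, and $\omega\mapsto\|y\|_\omega$ is lower semicontinuous.
- **(Z2)** Each $\alpha\in\Gamma$ induces a bijection of $Z$ with $\|\alpha y\|_{\alpha\omega}=\|y\|_\omega$.
- **(Z3)** For every nonempty open $W$, every $a\in Y$ and every $\delta>0$, there is $h\in Y$ with

$$\|h\|\le1,\qquad\|h\|_{Z\setminus W}\le\tfrac14,\qquad\|a+\delta h\|_W>\|a\|_W+\tfrac34\delta.$$

**Lemma 7.** *Let $\Phi:Y\to Y$ be continuous, with $\Phi y\in\Gamma y$ for all $y$. There are $x\in Y$ and $\alpha\in\Gamma$ with $\Phi x=\alpha x$ and the following property. Every nonempty open $V\subset Z$ contains a nonempty open set $W$ such that, for all $y$ in a neighbourhood of $x$,*

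$$\|y\|_{\overline W\setminus W}<\|y\|_W,\qquad\|\alpha^{-1}\Phi y\|_W=\|y\|_W.\tag{4}$$

*Proof.* Let $D$ be a countable dense subset of $\{k\in Y:\|k\|>2/3\}$. For $k\in D$ and $1/3<s<2/3$, the set

$$W_s=W_s(k)=\{\omega:\|k\|_\omega>s\}$$

is nonempty and open. Let $O_k$ be the set of $y\in Y$ such that

$$\|y\|_{\overline{W_s}\setminus W_t}<\|y\|_{W_t}\tag{5}$$

for some $1/3<s<t<2/3$. This set is open.

It is also dense. Let $a\in Y$ and $\delta>0$. The function $s\mapsto\|a\|_{W_s}$ is monotone and bounded, so there are $s<t$ with $\|a\|_{W_s}<\|a\|_{W_t}+\delta/2$. Take $h$ from (Z3) for $W_t$. Lower semicontinuity gives $\|a\|_{\overline{W_s}}=\|a\|_{W_s}$, and therefore

$$\|a+\delta h\|_{W_t}>\|a\|_{W_s}+\delta/4\ge\|a+\delta h\|_{\overline{W_s}\setminus W_t}.$$

For $k\in D$ and $U$ in a countable base of $Y$, put

$$E(k,U)=\{y:\Phi y=\beta y\text{ for some }\beta\in\Gamma\text{ with }\beta k\in U\}.$$

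For any set $E$, the difference $E\setminus\operatorname{int}\overline E$ is nowhere dense. By Baire's theorem there is $x\in\bigcap_kO_k$ that lies in $\operatorname{int}\overline{E(k,U)}$ whenever it lies in $E(k,U)$. Choose $\alpha\in\Gamma$ with $\Phi x=\alpha x$.

Let $V$ be nonempty and open. Applying (Z3) with $a=0$ and approximating, we find $k\in D$ with $\|k\|_{Z\setminus V}<1/3$. Choose $s<t$ such that (5) holds for $x$, and hence for all $y$ near $x$. Put $\varepsilon=(t-s)/2$ and $W=W_{(s+t)/2}\subset V$.

For $y$ near $x$, (5) gives

$$\|y\|_S=\|y\|_W\quad\text{whenever }W_t\subset S\subset W_s.$$

It also gives the inequality in (4).

Choose a basic set $U$ containing $\alpha k$ and contained in the open $\varepsilon$-ball about $\alpha k$. Then $x\in E(k,U)$. So for a dense set of $y$ in a neighbourhood of $x$, there is $\gamma\in\Gamma$ with

$$\alpha^{-1}\Phi y=\gamma y,\qquad\|\gamma k-k\|<\varepsilon.$$

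By (Z2), $\big|\|k\|_{\gamma\omega}-\|k\|_\omega\big|<\varepsilon$ for every $\omega$. Hence $W_t\subset\gamma^{-1}W\subset W_s$, and

$$\|\alpha^{-1}\Phi y\|_W=\|y\|_{\gamma^{-1}W}=\|y\|_W.$$

Continuity extends this equality to all $y$ near $x$. ∎

**Proposition 8.** *For every admissible $\Delta$, the space $\theta F$ separates the points of $X$. Consequently $\Delta$ is real-linear, and*

$$\Delta\{a,b,c\}=\{\Delta a,\Delta b,\Delta c\}\qquad(a,b,c\in A_{sa}).$$

*Proof.* Take $Y=X$, $\Gamma=G$, $Z=\hat A$ and $\|y\|_\pi=\|\pi(y)\|$. Condition (Z1) is standard [D, 3.3.2], and (Z2) follows from Lemma 1(c).

For (Z3), let $I$ be the ideal with spectrum $W$. Choose $\pi\in W$ and an atom $e\in F_\pi$ with $\langle e,a\rangle>\|a\|_W-\delta/8$. Since $\pi|_I$ is irreducible, Kaplansky's density theorem gives a contraction $h\in I\cap X$ with $\langle e,h\rangle>7/8$. This $h$ satisfies (Z3).

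Apply Lemma 7 to $\Delta$. Replacing $\Delta$ by $\alpha^{-1}\Delta$ does not affect the separation assertion, so we may assume that $\alpha$ is the identity. Let $0\ne b\in X$. Choose $W\subset\{\pi:\pi(b)\neq0\}$ satisfying (4).

The number $\|y\|_W=\|y\|_{\overline W}$ is the norm of $y$ in the quotient of $A$ with spectrum $\overline W$. It is attained at an atom of that quotient. For $y$ near $x$, the inequality in (4) shows that this atom belongs to a representation in $W$.

Let $e\in F_\pi$ be such an atom for $x$, and let $z$ be a smooth unit vector normed by $e$. For small $\delta>0$ put $y=x+\delta z$. Then $\|\Delta y-x\|=\delta$, and (4) gives

$$\|\Delta y\|_W=\|y\|_W=\|x\|_W+\delta.$$

So there is an atom $g$, belonging to a representation in $W$, with $\langle g,\Delta y\rangle=\|x\|_W+\delta$. Since $\Delta x=x$, we obtain $\langle g,\Delta y-\Delta x\rangle\ge\delta$.

But $\Delta y-\Delta x\in G(\delta z)$ is smooth, has norm $\delta$, and is normed by $\theta e$. Hence $g=\theta e$, so $\pi'\in W$ and $\pi'(b)\ne0$. By Proposition 6, $\theta F_\pi$ does not annihilate $b$.

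The remaining assertions now follow from (2) and (3). ∎

**Proof of Theorem B.** Let $Y$ be a separable uniform algebra and $\Gamma$ its group of surjective complex-linear isometries. Let $Z$ be its Shilov boundary, with $\|f\|_\omega=|f(\omega)|$. Condition (Z1) is clear.

By [LRW, Theorem 3], every element of $\Gamma$ is an automorphism multiplied by an element whose spectrum lies in the unit circle. This gives (Z2). Since $Z$ is metrizable, peak points are dense in $Z$ [G, Chapter II]. A unimodular multiple of a high power of a peak function gives (Z3).

Let $T$ be complex-linear with $Tf\in\Gamma f$ for all $f$. Apply Lemma 7 and replace $T$ by $\alpha^{-1}T$. Given a nonempty open $V$, take the corresponding $W$ and put $N=\|\cdot\|_W$. By Mazur's theorem, $N$ is Gâteaux differentiable at some point $y$ in the interior of the set where $N\circ T=N$.

Choose $\omega,\omega'\in\overline W$ and unimodular scalars $\zeta,\zeta'$ with

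$$\zeta y(\omega)=N(y)=\zeta'(Ty)(\omega').$$

The functionals $f\mapsto\operatorname{Re}\zeta f(\omega)$ and $f\mapsto\operatorname{Re}\zeta'(Tf)(\omega')$ are both dominated by $N$ near $y$, with equality at $y$. They are therefore equal. Writing $\tau=T1$, complex linearity gives

$$(Tf)(\omega')=\tau(\omega')f(\omega)\qquad(f\in Y).$$

Shrinking $V$ to an arbitrary point shows that $Tf=\tau f$ on $Z$. Since $\tau\in\Gamma1$ is invertible, $T$ is surjective.

Finally, automorphisms are isometric. A local automorphism is therefore a unital surjective isometry, and so an automorphism by [LRW]. ∎

## 6. Uniform continuity on pure states

We return to an admissible map $\Delta$ on $X$. The next lemma produces one isometry that imitates $\Delta$ along a whole sequence of pure states.

**Lemma 9.** *Let $e_n=\xi_n\xi_n^*\in P$ be weak\* convergent, with $\xi_n\to0$ weakly in $H$. Let $0<\varepsilon<1/4$. There are indices $n_1<n_2<\cdots$ with $n_j\equiv j\pmod2$, pure states $f_j$, and a single $\alpha\in G$ such that*

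$$\|f_j-e_{n_j}\|_1\le3\sqrt\varepsilon,\qquad\alpha^*\theta f_j-f_j\to0\ \text{ weak}^*.$$

*Proof.* Let $\rho$ be the limit of the vector states $e_n$ on $\tilde A$. We also write $\rho$ for the normal extension of $\rho|_A$ to $A^{**}$; the symbol $1$ always denotes the unit of $\tilde A$. Fix a metric $d$ for the weak\* topology on the unit ball of $X^*$.

*Step 1: separating the states.* We construct $n_j$, $f_j$ and positive contractions $w_j,k_j\in A$ such that:

1. $w_jw_l=0$ for $j\ne l$, and $w_jk_j=k_j$, $k_jf_j=f_j$;
2. if $g\in P$ and $w_jg=g$, then $d(g,f_j)<1/j$.

We also construct positive contractions $u_j\in\tilde A$, starting with $u_0=1$, such that

$$\rho(1-u_j)<\varepsilon,\qquad u_jw_l=0\quad(l\le j).$$

Given $u=u_{j-1}$, choose $0<\tau<1$ with $\rho(1-u)+3\sqrt\tau<\varepsilon$. Put $Q=1_{[1/2,1]}(u)\in M$. Since $1-Q\le2(1-u)$, we have $\|(1-Q)\xi_n\|^2<2\varepsilon$ for large $n$.

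The unit vectors $Q\xi_n/\|Q\xi_n\|$ are weakly null. Their rank-one projections therefore tend to $0$ ultraweakly in $M\subset A^{**}$. Choose a large $n_j$ of the required parity such that the corresponding projection $f_j$ has $\rho(f_j)<\tau$. Then

$$\|f_j-e_{n_j}\|_1=2\|(1-Q)\xi_{n_j}\|\le3\sqrt\varepsilon.$$

Let $y_0$ peak at $f_j$, and put $y=\chi(u)y_0\chi(u)$, where $\chi(t)=\min(2t,1)$. Since $\chi(u)$ is a positive contraction and $\chi(u)f_j=f_j$, the element $y$ also peaks at $f_j$. Moreover $yw_l=0$ for $l<j$.

Choose $0<c<1$ so close to $1$ that $\rho(1_{[c,1]}(y))<\tau$ in $A^{**}$, and that every state $g$ with $g(y)\ge c$ satisfies $d(g,f_j)<1/j$. The first condition can be met because $1_{[c,1]}(y)$ decreases to $f_j$. The second can be met by compactness and the smoothness of $y$.

Choose positive contractions $v,w_j,k_j$ with $vw_j=w_j$ and $w_jk_j=k_j$, each a continuous function of $y$ that vanishes on $[0,c]$ and equals $1$ at $1$. Properties 1 and 2 then hold.

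Put $u_j=(1-v)u(1-v)$. Then $u_jw_l=0$ for $l\le j$. Since $\rho(v^2)<\tau$, Cauchy–Schwarz gives $|\rho(u_j)-\rho(u)|\le3\sqrt\tau$. This completes the induction.

*Step 2: encoding them in one element.* Fix a faithful representation of $A$ on a separable Hilbert space. There each $w_l$ has only countably many eigenvalues. Choose numbers $\lambda_j>0$ decreasing strictly to $0$ such that $\lambda_j$ is not an eigenvalue of $\lambda_lw_l$ for any $l<j$. Put

$$x=\sum_j\lambda_jw_j\in A_+.$$

In this representation $\ker(x-\lambda_j)=\ker(w_j-1)$. Hence, for $a\in A$,

$$xa=\lambda_ja\quad\Longrightarrow\quad w_ja=a.\tag{6}$$

Choose $\alpha\in G$ with $\Delta x=\alpha x$. The map $T=\alpha^{-1}\Delta$ is admissible and fixes $x$. Its induced map on $F$ is $\alpha^*\theta$.

*Step 3: recovering the states.* Fix $j$, and write $\lambda=\lambda_j$ and $a=Tk_j$. Since $xk_j=k_jx=\lambda k_j$, we have

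$$\{x,x,k_j\}=\{x,k_j,x\}=\lambda^2k_j.$$

Proposition 8, applied to $T$, gives

$$x^2a+ax^2=2\lambda^2a,\qquad xa^*x=\lambda^2a.$$

The second identity and its adjoint give $x^2ax^2=\lambda^4a$. Multiplying the first identity on the left by $x^2$ now yields $(x^2-\lambda^2)^2a=0$. Since $x\ge0$, it follows that $xa=\lambda a$. By (6), $w_ja=a$.

Let $g=\alpha^*\theta f_j$. The elements $x$ and $k_j$ have singular values $\lambda$ and $1$ at $f_j$. By Lemma 3, $Tx=x$ has singular value $\lambda>0$ at $g$, so $g\in P$. By the same lemma, $a$ has singular value $1$ at $g$, so $ag=g$. Therefore $w_jg=w_jag=g$, and property 2 gives $d(g,f_j)<1/j$. ∎

**Proposition 10.** *For every $b\in X$ there is $s\in A_{sa}$ such that $\langle\theta t,b\rangle=\langle t,s\rangle$ for all self-adjoint $t\in F$.*

*Proof.* Since $\theta$ is bounded for the trace norm, there is a self-adjoint $s\in M$ with this property. Put $\sigma(e)=\langle e,s\rangle=\langle\theta e,b\rangle$. By Brown's theorem it suffices to show that $\sigma$ is uniformly continuous on $P\cup\{0\}$.

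Suppose it is not. By compactness, there are sequences $e_n=\xi_n\xi_n^*$ and $g_n=\eta_n\eta_n^*$ in $P\cup\{0\}$, with the same weak\* limit $\rho$, such that

$$\sigma(e_n)\to\gamma_0,\qquad\sigma(g_n)\to\gamma_1\ne\gamma_0.$$

We may assume that each sequence is identically zero, or lies in $P\cap A$, or lies in $P\setminus A$.

*Case 1: both $(\xi_n)$ and $(\eta_n)$ are weakly null.* Suppose first that both consist of unit vectors. Interleave the two sequences and apply Lemma 9. We have

$$\sigma(f_j)=\langle\alpha^*\theta f_j,\alpha^{-1}b\rangle=\langle f_j,\alpha^{-1}b\rangle+o(1).$$

Taking even and odd $j$ separately gives

$$|\gamma_m-\langle\rho,\alpha^{-1}b\rangle|\le6\sqrt\varepsilon\,\|b\|\qquad(m=0,1).$$

Thus $|\gamma_0-\gamma_1|\le12\sqrt\varepsilon\,\|b\|$ for every small $\varepsilon$, a contradiction.

If one sequence is identically zero, then $\rho=0$. The same estimate, applied to the other sequence alone, gives $\gamma_0=\gamma_1=0$. This is again a contradiction.

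*Case 2: general sequences.* Let $e\in P\setminus A$, and let $y$ peak at $e$. Then $1$ is not isolated in the spectrum of $y$. Each nonzero spectral value of $y$ is an eigenvalue in some $H_\pi$, because a character of $C^*(y)$ extends to a pure state. So there is an orthonormal sequence of eigenvectors whose projections $q_m\in P$ satisfy

$$\langle q_m,y\rangle=\langle\theta q_m,\Delta y\rangle\to1.$$

Both $y$ and $\Delta y$ are smooth. Hence $q_m\to e$ and $\theta q_m\to\theta e$ weak\*, and in particular $\sigma(q_m)\to\sigma(e)$.

A sequence in $P\setminus A$ can therefore be replaced, term by term, without changing its weak\* limit or the limit of $\sigma$. We choose the $n$th new vector to have inner product less than $1/n$ in modulus with all earlier new vectors. The new vectors are then weakly null.

Make these replacements where applicable, and pass to a subsequence so that $\xi_n\to\xi$ and $\eta_n\to\eta$ weakly. If $\xi\ne0$, then all $e_n$ belong to $A$, and the $\xi_n$ eventually lie in a single $H_\pi$ containing $\xi$. By transitivity, $\xi\xi^*\in Ae_nA\subset A$. So $\xi\xi^*\in A$ in all cases, and likewise $\eta\eta^*\in A$.

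For the finite-rank element $k=\xi\xi^*-\eta\eta^*\in A_{sa}$ we obtain

$$0=\lim_n\langle e_n-g_n,k\rangle=\operatorname{Tr}(k^2).$$

Hence $\xi\xi^*=\eta\eta^*$. If $\xi=0$, we are in Case 1.

Otherwise put $\xi_n'=\xi_n-\xi$ and $\eta_n'=\eta_n-\eta$. These sequences are weakly null, and each eventually lies in a single $H_\pi$. Their squared norms both tend to $c=1-\|\xi\|^2$. For every $m\in M$, with $(\cdot\mid\cdot)$ the inner product of $H$,

$$(m\xi_n\mid\xi_n)-(m\eta_n\mid\eta_n)=(m\xi_n'\mid\xi_n')-(m\eta_n'\mid\eta_n')+o(1).$$

If $c=0$, taking $m=s$ gives $\gamma_0=\gamma_1$, a contradiction. If $c>0$, normalize $\xi_n'$ and $\eta_n'$ and pass to a subsequence. This gives two sequences of pure states with weakly null vectors and a common weak\* limit. The difference of their $\sigma$-values tends to $(\gamma_0-\gamma_1)/c\ne0$, contradicting Case 1. ∎

## 7. Proofs of Theorem A and the Corollary

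**Proof of Theorem A.** By Proposition 8, $\Delta$ is a real-linear isometry and $\theta F$ separates points. Fix $b\in X$. By (2), it suffices to find $x\in X$ with

$$\langle\theta t,b\rangle=\langle t,x\rangle\qquad(t\in F),\tag{7}$$

since then $\Delta x=b$.

If $X=A_{sa}$, this is Proposition 10.

If $X=A$, that proposition gives $s_1\in A_{sa}$ with $\langle\theta t,b\rangle=\langle t,s_1\rangle$ for self-adjoint $t$. The map $y\mapsto\Delta(iy)$ is also admissible, and its induced map is $t\mapsto\theta(it)$. So there is $s_2\in A_{sa}$ with $\langle\theta(it),b\rangle=\langle t,s_2\rangle$ for self-adjoint $t$. Then $x=s_1+is_2$ satisfies (7). ∎

**Proof of the Corollary.** A linear map with $Tx\in Gx$ for all $x$ is admissible. This proves parts 1 and 2.

In part 3, the witnessing isometries are affine by the Mazur–Ulam theorem. Subtracting the value at $0$ therefore gives an admissible map.

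In part 4, $T$ is positive. It is admissible because Jordan \*-automorphisms are isometric, so it is bijective. By Proposition 8 it preserves odd powers of self-adjoint elements. On any interval $[0,R]$, the function $t^2$ is a uniform limit of odd polynomials. Hence $T(a^2)=(Ta)^2$ for $a\ge0$. Polarization and linearity show that $T$ is a Jordan \*-automorphism. ∎

## 8. Limits of the theorem

**Separability is needed.** The algebra $c_0(I)$, with $I$ uncountable, has non-surjective local isometries [CM].

**Algebraic reflexivity cannot be replaced by topological reflexivity.** The unilateral shift $S$ on $c_0$ satisfies $Sx\in\overline{Gx}$ for every $x$ [CM].

**The word "Jordan" is needed in part 4.** Every $2\times2$ matrix is unitarily equivalent to its transpose. So transposition is a local \*-automorphism of $M_2(\mathbb C)$.

**Both conclusions of Theorem A fail for general separable Banach spaces.** Surjectivity fails for $\ell_2$. For linearity, we modify an example from [Mor]. Let $\varphi(r)=2r/3$ for $r\ge0$ and $\varphi(r)=r/3$ for $r<0$. On real $L_1=L_1[0,1]$ define

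$$\Delta f=(\varphi\circ f,\ f-\varphi\circ f)\in L_1\oplus_1L_1\cong L_1.$$

Both $\varphi(r)$ and $r-\varphi(r)$ are strictly increasing. So $\Delta f-\Delta g$ has the same norm as $f-g$, and it is nonzero almost everywhere exactly when $f-g$ is. These two data determine the orbits of the isometry group of $L_1$ [CM, §3]. Thus $\Delta$ satisfies (1), but $\Delta(-1)\ne-\Delta(1)$.
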